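\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,bbm,fullpage}
\usepackage[colorlinks]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\bt}{\mathbin{\overline{\otimes}}}
\newcommand{\btl}{\mathbin{\overline{\otimes}^{\ell}}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cop}{\mathrm{cop}}
\newcommand{\FP}{\mathrm{FP}_{\infty}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\id}{id}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{hypothesis}[equation]{Hypothesis}
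\newtheorem{question}[equation]{Question}

\begin{document}

\title{The Gorenstein property for noetherian weak Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the antipode of every noetherian weak Hopf algebra $H$ is
bijective. If $H$ is indecomposable, we show that it is Artin--Schelter
Gorenstein as soon as there is a first nonzero module $\Ext^i_H(H_t,H)$ and
this module has a nonzero finite-dimensional submodule. Finite injective
dimension is not assumed. As a result, the decomposition theorem of Rogalski,
Won, and Zhang extends from weak Hopf algebras finite over an affine center to
all noetherian PI weak Hopf algebras. We also prove the Artin--Schelter form of
the Brown--Goodearl conjecture for fully bounded noetherian (weak) Hopf
algebras, and show that it is inherited by quotients and finite extensions.
\end{abstract}

\maketitle

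\section*{Introduction}

All algebras in this paper are over an arbitrary field $\kk$. A
finite-dimensional Hopf algebra is self-injective. Brown and Goodearl \cite{BG}
asked whether a version of this fact holds for all noetherian Hopf algebras,
and the expected answer, now called the Brown--Goodearl conjecture, is that they
are Artin--Schelter Gorenstein. Our aim is to give a criterion for this property
which does not presuppose finite injective dimension, and to use it to settle
new cases of the conjecture, both for Hopf algebras and for weak Hopf algebras.

\begin{definition}
\label{def0.1}
Let $A$ be an algebra of injective dimension $d<\infty$ on each side, and put
$A^e=A\otimes A^{\op}$.
\begin{enumerate}
\item $A$ is \emph{Artin--Schelter (AS) Gorenstein} if, for each
finite-dimensional left or right module $V$, the space $\Ext^i(V,A)$ is zero for
$i\neq d$ and finite-dimensional for $i=d$.
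\item $A$ satisfies the \emph{Van den Bergh condition} if $\Ext^i_{A^e}(A,A^e)$
is zero for $i\ne d$ and an invertible bimodule for $i=d$.
\end{enumerate}
\end{definition}

We begin with what is known for Hopf algebras; see \cite{Br} for a survey. Wu
and Zhang \cite{WZ} proved the conjecture for affine noetherian Hopf algebras
satisfying a polynomial identity (PI). Lu, Wu, and Zhang \cite{LWZ} used rigid
dualizing complexes to prove it when there is a filtration whose associated
graded ring is connected, noetherian, and has enough normal elements. Recently
Sciandra \cite{Sc} proved Skryabin's conjecture \cite{Sk} that a noetherian Hopf
algebra has bijective antipode, and a braided version followed in \cite{CDX}.
Huang, Tang, Wang, and Zhang \cite{HTWZ} then showed that noetherian PI Hopf
algebras are affine, which removes that hypothesis from \cite{WZ}.

Less is known for a weak Hopf algebra $H$. Here the conjecture says that a
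noetherian $H$ is a finite direct sum of AS Gorenstein weak Hopf algebras
\cite[Question 5.6]{RWZ2}. Building on \cite{RWZ1}, Rogalski, Won, and Zhang
proved this, along with bijectivity of the antipode and the Van den Bergh
condition for the summands, when $H$ is a finite module over an affine center
\cite[Theorem 0.6]{RWZ2}. For general noetherian $H$, they proved that the
antipode is bijective if $H$ is already known to be a direct sum of AS
Gorenstein algebras. Our first result removes that assumption and extends
\cite[Theorem 6.1]{Sc} to the weak setting.

\begin{theorem}[Theorem \ref{thm2.3}]
\label{thm0.2}
Let $H$ be a weak Hopf algebra of finite left or right uniform dimension, for
instance a left or right noetherian one. Then its antipode is bijective.
\end{theorem}

Let $H_t$ be the unit object in the category of left $H$-modules. If $H$ is AS
Gorenstein of injective dimension $d$, then $\Ext^d_H(H_t,H)$ is the left
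homological integral of \cite{RWZ2}. The central result of this paper is a
converse: a finite-dimensional piece of a would-be integral already forces $H$
to be AS Gorenstein. Call a nonzero $H$ \emph{indecomposable} if it is not a
direct sum of two nonzero weak Hopf algebras. Every Hopf algebra is
indecomposable, and every weak Hopf algebra is a finite direct sum of
indecomposable ones.

\begin{theorem}
\label{thm0.3}
Let $H$ be a noetherian weak Hopf algebra.
\begin{enumerate}
\item {\rm[Theorem \ref{thm3.3}]} Suppose that $H$ is indecomposable, that
$\Ext^i_H(H_t,H)=0$ for $i<d$, and that $\Ext^d_H(H_t,H)$ has a nonzero
finite-dimensional submodule. Then $H$ is AS Gorenstein of injective dimension
$d$.
\item {\rm[Corollary \ref{cor3.5}]} If $H$ is a direct sum of AS Gorenstein
algebras, then it is a direct sum of AS Gorenstein weak Hopf algebras.
\end{enumerate}
\end{theorem}

The model for part (1) is Farrell's characterization of Poincar\'e duality among
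groups of type (FP) \cite{Fa}. In that result the cohomological dimension is
finite from the start. Likewise, the known criterion for Hopf algebras
\cite[Lemma 3.2]{BZ} assumes finite injective dimension. Part (2) was proved in
\cite[Theorem 5.4]{RWZ2} for residually finite-dimensional $H$.

We give two ways of checking the criterion. An algebra homomorphism $A\to B$ is
\emph{finite} if $B$ is a finitely generated $A$-module on each side. A module is
\emph{of type $\FP$} if it has a resolution by finitely generated projectives.

\begin{theorem}[Theorem \ref{thm4.4}]
\label{thm0.4}
For a noetherian weak Hopf algebra $H$, the following are equivalent.
\begin{enumerate}
\item $H$ is a finite direct sum of AS Gorenstein weak Hopf algebras.
\item $H$ has a rigid dualizing complex.
\item For each minimal prime $P$ of $H$ there is a finite homomorphism
$A\to H/P$, where $A$ is a noetherian algebra which has a rigid dualizing
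complex and is of type $\FP$ over $A^e$.
\end{enumerate}
\end{theorem}

For Hopf algebras the connection between (1) and (2) goes back to
\cite{BZ,LWZ}. The point here is condition (3), which involves only the prime
factor rings. It shows, for example, that every Hopf quotient of a noetherian AS
Gorenstein Hopf algebra is AS Gorenstein (Corollary \ref{cor4.5}). The second
way of checking the criterion needs no dualizing complex, filtration, or growth
condition.

\begin{theorem}[Theorem \ref{thm5.5}]
\label{thm0.5}
Let $H$ be a noetherian weak Hopf algebra. Suppose that $H$ is fully bounded, or
that every nonzero ideal of every prime factor of $H$ contains a nonzero normal
element. Then $H$ is a finite direct sum of AS Gorenstein weak Hopf algebras.
\end{theorem}

To our knowledge, Theorem \ref{thm0.3}(1), the implication
(3)$\Rightarrow$(1) of Theorem \ref{thm0.4}, and Theorem \ref{thm0.5} are new
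even for ordinary Hopf algebras. In the PI case our results combine as follows.

\begin{theorem}
\label{thm0.6}
Let $H$ be a left or right noetherian PI weak Hopf algebra.
\begin{enumerate}
\item $H$ is affine and noetherian, and its antipode is bijective.
\item $H$ is a finite direct sum of AS Gorenstein weak Hopf algebras.
\item Each of these summands satisfies the Van den Bergh condition and is
Auslander Gorenstein and Cohen--Macaulay. It is homogeneous, and its
Gelfand--Kirillov (GK) dimension is its injective dimension.
\end{enumerate}
\end{theorem}

An algebra finite over an affine center is noetherian PI, and the converse fails
already for Hopf algebras \cite[\S3]{Br}. So Theorem \ref{thm0.6} strictly extends
\cite[Theorem 0.6 and Corollary 5.5]{RWZ2}. We do not prove the Brown--Goodearl
conjecture in general; Question \ref{que5.6} states what remains.

\section{Background on weak Hopf algebras}
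\label{sec1}

Unadorned tensor products are over $\kk$, and \emph{noetherian} means left and
right noetherian. Let $H$ be a weak Hopf algebra with coproduct
$\Delta(h)=h_1\otimes h_2$, counit $\epsilon$, and antipode $S$. Our conventions
are those of \cite[Section 1]{RWZ2}; see also \cite{BNS,NV}. The counital maps
$\epsilon_s(h)=1_1\epsilon(h1_2)$ and $\epsilon_t(h)=\epsilon(1_1h)1_2$ satisfy
\begin{gather}
h_1S(h_2)=\epsilon_t(h),\quad S(h_1)h_2=\epsilon_s(h),\quad
S(h_1)h_2S(h_3)=S(h),\quad \epsilon_t(h_1)h_2=h=h_1\epsilon_s(h_2),
\tag{E1.0.1}\label{E1.0.1}\\
h_1\otimes\epsilon_t(h_2)=1_1h\otimes 1_2,\qquad
\epsilon_s(h_1)\otimes h_2=1_1\otimes h1_2 .
\tag{E1.0.2}\label{E1.0.2}
\end{gather}
Their images $H_s$ and $H_t$ are commuting finite-dimensional semisimple
subalgebras, and $\Delta(1)\in H_s\otimes H_t$. The antipode is an
anti-homomorphism of algebras and of coalgebras with $S\epsilon_t=\epsilon_sS$
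and $S\epsilon_s=\epsilon_tS$. It restricts to bijections $H_s\to H_t$ and
$H_t\to H_s$. The weak bialgebra $H^{\op,\cop}$ has antipode $S$. If $S$ is
bijective, then $H^{\op}$ and $H^{\cop}$ have antipode $S^{-1}$.

Left modules form a monoidal category with product
$X\btl Y=\Delta(1)(X\otimes Y)$ and unit $H_t$. We mostly use right modules, with
product $X\bt Y=(X\otimes Y)\Delta(1)$ and unit $\one=H_s$, on which
$a\cdot h=\epsilon_s(ah)=S(h_1)ah_2$. Both products are exact in each variable. A
right $H$-module has an underlying $H_s$-bimodule, whose right action is given
by restriction. This defines a monoidal functor, so $X\bt Y=X\otimes_{H_s}Y$. A
finite-dimensional module $V$ has a left dual $V^*=\Hom_\kk(V,\kk)$, and a right
dual ${}^*V$ if $S$ is bijective. Superscripts, as in $V^S$, ${}^SY$, and
$M^{S^2}$, denote the twist of an action by a power of $S$. We write
\[
E^i=\Ext^i_H(H_t,H),
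\]
which is a right $H$-module. The following lemma lists the results of Rogalski,
Won, and Zhang that we use.

\begin{lemma}
\label{lem1.1}
Let $H$ be a weak Hopf algebra.
\begin{enumerate}
\item \cite[Lemma 1.8(1)]{RWZ2} For a left module $W$, the left module
$H\btl W$ is isomorphic to $H\otimes_{H_s}W$, and so is projective.
\item \cite[Lemma 3.5(2)]{RWZ2} For a finite-dimensional left module $V$, we have
$\Ext^i_H(V,H)\cong E^i\bt(V^*)^S$.
\item \cite[Corollary 4.4]{RWZ2} For a left module $X$ and a right module $Y$, we
have $\Ext^i_{H^e}(H,X\otimes Y)\cong\Ext^i_H(H_t,X\btl{}^SY)$.
\item \cite[Proposition 4.5(2)]{RWZ2} If $H_t$ is of type $\FP$, then
$M\otimes_H\Ext^i_{H^e}(H,H^e)\cong E^i\bt M^{S^2}$ for every right module $M$.
\item \cite[Corollary 4.8]{RWZ2} A noetherian $H$ is AS Gorenstein exactly when
it satisfies the Van den Bergh condition.
\item \cite[Lemma 5.3(1)]{RWZ2} A finite decomposition of $H$ into ideals that
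are $S$-stable subcoalgebras is a direct sum of weak Hopf algebras.
\end{enumerate}
\end{lemma}

We also note that if $H_t$ is of type $\FP$ over $H$, then $H$ is of type $\FP$
over $H^e$. Indeed, for the idempotent $f=1_1\otimes S(1_2)\in H^e$, the functor
$H^ef\otimes_H-$ is exact and sends $H_t$ to $H$; see the proofs of
\cite[Lemma 4.3 and Corollary 4.4]{RWZ2}.

\emph{For the rest of this section $S$ is assumed to be bijective.} Applying
Lemma \ref{lem1.1}(1) to $H^{\op}$ and $H^{\op,\cop}$ gives right module
isomorphisms
\begin{equation}
H\bt X\cong X\otimes_{H_s}H,\qquad X\bt H\cong X\otimes_{H_t}H .
\tag{E1.1.1}\label{E1.1.1}
\end{equation}
Thus $X\bt Y$ is projective if either factor is, and so
$\pd(X\bt Y)\le\min\{\pd X,\pd Y\}$.

The next lemma is a form of a standard fact about tensor categories
\cite[Section 4.3]{EGNO}.

\begin{lemma}
\label{lem1.2}
There is a decomposition $\one=\one_1\oplus\dots\oplus\one_m$ into simple
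modules. Each $\one_j$ is an ideal of $H_s$, and $\one_j^{S^2}\cong\one_j$.
\end{lemma}

\begin{proof}
A submodule $U$ of $\one$ is an $H_s$-subbimodule, so $U=H_se$ for a central
idempotent $e$ of $H_s$. Dualizing the inclusion gives a surjection
$\one\cong\one^*\to U^*$. Monoidal functors preserve duals, so the bimodule
underlying $U^*$ is isomorphic to $H_se$. The kernel of the surjection is
therefore $H_s(1-e)$. Hence $U$ has a complement, and $U^*\cong U$. Finally,
$U^{S^2}\cong U^{**}\cong U$.
\end{proof}

It follows that $\one_i\bt\one_j=0$ for $i\ne j$, and that every right module $X$
is the direct sum of its \emph{components} $X_{ij}=\one_i\bt X\bt\one_j$. The
projections of $X$ onto $\one_i\bt X$ and $X\bt\one_j$ are natural in $X$, so they
are given by central idempotents of $H$.

\begin{lemma}
\label{lem1.3}
Let $X$ and $Y$ be right $H$-modules.
\begin{enumerate}
\item If $X\bt\one_j\neq0$, then no nonzero element of $\one_j\subseteq H_s$
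annihilates $X$, and the vector space $\one_j\bt Y$ embeds in a finite direct sum
of copies of $X\bt Y$.
\item If $\one_j\bt Y\ne0$, then the vector space $X\bt\one_j$ embeds in a finite
direct sum of copies of $X\bt Y$.
\item Suppose that $H_{ij}\neq0$. If $X=X_{jj}$, then $H_{ij}\bt X$ is zero (resp.\
finitely generated) if and only if $X$ is zero (resp.\ finite-dimensional). If
$X=X_{ii}$, the same holds for $X\bt H_{ij}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $a\cdot h=S(h_1)ah_2$, the space $\ann_H(X)\cap\one_j$ is a submodule of
$\one_j$. It is proper because $X\otimes_{H_s}\one_j\ne0$, so it is zero. As $H_s$
is semisimple, $\one_j$ is then a direct summand of some $X^r$ as a right
$H_s$-module. Now apply $-\otimes_{H_s}Y$.

(2) This is (1) for $H^{\cop}$, whose modules are those of $H$ with the product
reversed.

(3) Let $z$ be the central idempotent with $\one_i\bt M=Mz$ for all $M$. If
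$X=X_{jj}$, then \eqref{E1.1.1} gives
\[
H_{ij}\bt X=\one_i\bt H\bt X\cong X\otimes_{H_s}Hz .
\]
As a right $H_s$-module, $X\cong\bigoplus_\lambda f_\lambda H_s$ for primitive
idempotents $f_\lambda\in\one_j$. Hence
$H_{ij}\bt X\cong\bigoplus_\lambda f_\lambda zH$. By (1) applied to the module
$Hz$, every $f_\lambda z$ is nonzero, and the first claim follows. The second is
the first for $H^{\cop}$.
\end{proof}

The number $\dim_\kk H_s$ is additive on direct sums, so $H$ is a finite direct
sum of indecomposable weak Hopf algebras.

\begin{lemma}
\label{lem1.4}
If $H$ is indecomposable, then the graph on $\{1,\dots,m\}$ which joins $i$ and
$j$ whenever $H_{ij}\neq0$ or $H_{ji}\ne0$ is connected.
\end{lemma}

\begin{proof}
Otherwise $\one=U\oplus U'$, where $U,U'\neq0$ and
$U\bt X\bt U'=0=U'\bt X\bt U$ for $X=H$, hence for all $X$. So there is a central
idempotent $e\ne0,1$ with $Xe=U\bt X=X\bt U$ for all $X$. Then
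$(H\bt H)e=U\bt H\bt H\bt U=He\bt He$. Since $\Delta(1)\in H\bt H$, this gives
$\Delta(e)\in He\otimes He$. Thus $He$ is a subcoalgebra, and it is $S$-stable
because $S(h)=S(h_1)h_2S(h_3)$. The same holds for $H(1-e)$, so $H$ decomposes by
Lemma \ref{lem1.1}(6).
\end{proof}

\section{The antipode and finite generation}
\label{sec2}

In this section $S$ is not assumed to be bijective. The injectivity argument
below adapts Skryabin's \cite[Theorem A(i)]{Sk}, and the use of uniform dimension
and essential submodules to prove surjectivity is due to Sciandra \cite{Sc}. Two
things change in the weak case: coefficient matrices need not be invertible, and
a nonzero denominator is no longer enough. The next two lemmas deal with these
points.

Call $c\in M_n(H)$ \emph{multiplicative} if
$\Delta(c_{ij})=\sum_lc_{il}\otimes c_{lj}$. A basis $x_1,\dots,x_n$ of a right
coideal gives such a matrix through $\Delta(x_j)=\sum_ix_i\otimes c_{ij}$, and the
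$c_{ij}$ span a subcoalgebra containing the $x_j$. Linear maps are applied to
matrices entrywise, and $B^n$ denotes column vectors.

\begin{lemma}
\label{lem2.1}
Let $c\in M_n(H)$ be multiplicative. Then $p=\epsilon_t(c)$ and $q=\epsilon_s(c)$
are idempotent, and
\[
cS(c)=p,\qquad S(c)c=q,\qquad pc=c=cq,\qquad qS(c)=S(c)=S(c)p .
\]
If $B$ is a subalgebra containing $S(H)$, then $pB^n\cong qB^n$ as right
$B$-modules.
\end{lemma}

\begin{proof}
The equations restate \eqref{E1.0.1}, and they imply that $p$ and $q$ are
idempotent. The semisimple algebras $M_n(H_t)$ and $M_n(H_s)$ lie in $M_n(B)$.
Each has finitely many conjugacy classes of idempotents, and $S^2$ permutes these
classes. So for some $l\ge1$, the idempotents $S^{2l}(p)$ and $S^{2l}(q)$ are
conjugate in $M_n(B)$ to $p$ and $q$, respectively. The matrices $u=S^{2l}(c)$ and
$v=S^{2l+1}(c)$ lie in $M_n(B)$. Since $S^{2l}$ is an algebra map, $uv=S^{2l}(p)$
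and $vu=S^{2l}(q)$. Hence $p$ and $q$ are equivalent idempotents of $M_n(B)$.
\end{proof}

For Hopf algebras with bijective antipode, the following is essentially
\cite[Lemma 3.1(2)]{HTWZ}. The proof given here avoids $S^{-1}$.

\begin{lemma}
\label{lem2.2}
Let $B$ be a subalgebra and subcoalgebra of $H$ containing $H_s$ and $H_t$. Let $D$
be a subcoalgebra of $H$, and put $I=\{b\in B\mid Db\subseteq B\}$. If $aI\neq0$ for
all nonzero $a\in H_s$, then $D\subseteq BS(B)$.
\end{lemma}

\begin{proof}
Let $b\in I$ and $x\in D$. By \eqref{E1.0.2},
\[
b_1\otimes xb_2=\epsilon_s(x_1)b_1\otimes x_2b_2=(S(x_1)\otimes1)\Delta(x_2b)
\in H\otimes B .
\]
Since $\Delta(b)\in B\otimes B$, this shows that $\Delta(I)\subseteq B\otimes I$.
Next consider the element
\[
x_1b_1\otimes S(b_2)\epsilon_s(x_2)
=\bigl((\id\otimes S)\Delta(x_1b)\bigr)(1\otimes x_2).
\]
The subalgebra $S(B)$ contains $H_s$ and $H_t$, so the left side lies in
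$H\otimes S(B)$. The right side lies in $B\otimes H$. Hence the element lies in
$B\otimes S(B)$. Multiplying its two factors, and using that $H_s$ and $H_t$
commute, we get
\[
x\,\epsilon_t(b)=x_1\epsilon_t(b)\epsilon_s(x_2)\in BS(B).
\]
So $\epsilon_t(I)$ lies in $J=\{y\in H_t\mid Dy\subseteq BS(B)\}$. This is a right
ideal of $H_t$, say $J=eH_t$ with $e$ idempotent.

For $b\in I$ we now have $1_1b\otimes1_2=b_1\otimes\epsilon_t(b_2)\in H\otimes J$, and
so $1_1b\otimes(1-e)1_2=0$. Write $1_1\otimes(1-e)1_2=\sum_la_l\otimes y_l$ with
$a_l\in H_s$ and the $y_l$ linearly independent. Then $a_lI=0$, so $a_l=0$ for all
$l$. Applying $\epsilon\otimes\id$ gives $e=1$. Thus $1\in J$, as required.
\end{proof}

\begin{theorem}
\label{thm2.3}
If a weak Hopf algebra $H$ has finite left or right uniform dimension, then $S$ is
bijective. In particular, a left or right noetherian weak Hopf algebra is
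noetherian.
\end{theorem}

\begin{proof}
Passing to $H^{\op,\cop}$ if necessary, assume that ${}_HH$ has finite uniform
dimension. Then no finitely generated projective left module is isomorphic to a
proper direct summand of itself. Applying $\Hom(-,H)$, the same is true on the
right.

We first show that $S$ is injective. Let $X$ be a finite-dimensional right
coideal and put $Y=X\cap\ker S$. Extend a basis $x_1,\dots,x_r$ of $Y$ to a basis
$x_1,\dots,x_n$ of $X$, and let $c,p,q$ be the associated matrices. Let $\alpha$ be
the upper left $r\times r$ block of $c$, and let $\gamma$ be the block below it. For
$j\le r$,
\[
0=\Delta(S(x_j))=\sum_{i>r}S(c_{ij})\otimes S(x_i).
\]
The $S(x_i)$ with $i>r$ are linearly independent, so $S(\gamma)=0$. Since $S$
intertwines the counital maps and is injective on their images,
$\epsilon_t(\gamma)=\epsilon_s(\gamma)=0$ as well. Thus $p$, $q$, and all $S^l(c)$
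with $l\geq1$ are block upper triangular. Let $p'$ and $q'$ be the upper left
blocks of $p$ and $q$. Lemma \ref{lem2.1} gives
\[
\alpha S(\alpha)=p',\qquad \gamma S(\alpha)=0,\qquad \gamma q'=\gamma,\qquad
q'S(\alpha)=S(\alpha).
\]
Its proof, applied to the upper left blocks, also gives $p'H^r\cong q'H^r$. Left
multiplication by $S(\alpha)$ is a map $p'H^r\to q'H^r$ with left inverse
$p'\alpha$, so it is onto by the first paragraph. Therefore $\gamma=\gamma q'=0$,
that is, $\Delta(Y)\subseteq Y\otimes H$. Since $\epsilon(Y)=\epsilon(S(Y))=0$, the
counit axiom gives $Y=0$. Every element of $H$ lies in some $X$, so $S$ is
injective.

Now put $B=S(H)\cong H^{\op}$, so that $B_B$ has finite uniform dimension. Let
$c\in M_n(H)$ be any multiplicative matrix, let $D$ be the span of its entries, and
define $I$ as in Lemma \ref{lem2.2}. By Lemma \ref{lem2.1}, left multiplication
by $S(c)$ embeds $pB^n$ in the isomorphic module $qB^n$. Its image $N=S(c)B^n$ is
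therefore essential in $qB^n$. If $v_1,\dots,v_n$ is the standard basis of $B^n$,
it follows that
\[
I'=\{b\in B\mid qv_jb\in N\text{ for all }j\}
\]
is an essential right ideal of $B$. For $b\in I'$ we have
$cv_jb=cqv_jb\in cS(c)B^n\subseteq B^n$. So $I'\subseteq I$, and $I$ is essential.

If $0\ne a\in H_s$, then $H_sa$ contains a nonzero idempotent $f$, and $aI=0$ would
force $I\cap fB=0$. Hence Lemma \ref{lem2.2} applies and gives
$D\subseteq BS(B)\subseteq B$. So $S$ is surjective. The last assertion holds because
$S$ is now an anti-automorphism.
\end{proof}

Lemma \ref{lem2.2} also answers \cite[Question 4.5]{HTWZ} for weak Hopf algebras.
The reduction to that lemma follows \cite{HTWZ}.

\begin{theorem}
\label{thm2.4}
A noetherian weak Hopf algebra with no free subalgebra of rank two is affine.
\end{theorem}

\begin{proof}
Since $H$ is finitely presented over $H^e$, the kernel of the multiplication
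$H\otimes H\to H$ is generated as a bimodule by finitely many elements
$x\otimes1-1\otimes x$. These $x$ generate an affine subalgebra $B_0$ with
$H\otimes_{B_0}H=H$. In other words $B_0$ is \emph{epimorphic}: its inclusion is an
epimorphism of rings. Let $N$ be the prime radical of $H$, which is nilpotent.
The image of $B_0$ in $H/N$ is again epimorphic.

We use the right-handed form of \cite[Lemma 2.5]{HTWZ}: if $R$ is a semiprime
right Goldie algebra with no free subalgebra of rank two, then every affine
epimorphic subalgebra lies in an affine subalgebra of $R$ which is a right order
in the quotient ring $Q(R)$. Apply this to $R=H/N$. Choose a finite-dimensional
subcoalgebra of $H$ containing $H_s$, $H_t$, lifts of the generators of this order,
and generators of each $N^i$ as a right ideal. Let $B$ be the subalgebra it
generates, which is also a subcoalgebra. Let $\Sigma$ be the multiplicative set of
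elements of $B$ that become units in $Q(H/N)$.

Let $x\in N^i$ with $i\geq 0$, and write $x=\sum g_lh_l$ with $g_l\in B\cap N^i$.
There is $s\in\Sigma$ with $h_ls\in B+N$ for all $l$, and then $xs\in B+N^{i+1}$. By
descending induction on $i$, each $x\in H$ has some $s\in\Sigma$ with $xs\in B$.
Treating basis elements one after another, we find for each finite-dimensional
subcoalgebra $D$ an $s\in\Sigma$ with $Ds\subseteq B$. If $a\in H_s$ and $as=0$, then
$a\in H_s\cap N=0$. Lemma \ref{lem2.2} now gives $H=BS(B)$, so $H$ is affine.
\end{proof}

\section{The integral and the injective dimension}
\label{sec3}

In this section we prove Theorem \ref{thm0.3}. We assume only that \emph{$S$ is
bijective and $H_t$ is of type $\FP$}. By Theorem \ref{thm2.3}, this holds whenever
$H$ is noetherian. Since $S$ is an anti-automorphism, for each right module $M$
there are vector space isomorphisms
\begin{equation}
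\Ext^i_{H^{\op}}(M,H)\cong\Ext^i_H({}^SM,H).
\tag{E3.0.1}\label{E3.0.1}
\end{equation}

We first show that the components of $E^n$ all behave alike. We compare them
through the projective modules $H_{ij}$ rather than through finite-dimensional
modules, and this is why no residual finiteness is needed. The comparison of $H$
with $H^{\cop}$ is the idea behind the formula for $S^4$ in \cite{BZ}.

\begin{proposition}
\label{pro3.1}
Let $H$ be indecomposable and let $n\geq0$.
\begin{enumerate}
\item If $E^n\bt\one_j$ is zero (resp.\ finite-dimensional) for one $j$, then so is
$E^n$.
\item If $\Ext^n_H(V,H)$ is zero (resp.\ finite-dimensional) for one nonzero
finite-dimensional left module $V$, then so is $E^n$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Write $E=E^n$. The weak Hopf algebra $H^{\cop}$ has the same underlying algebra
as $H$, the reversed monoidal product, and antipode $S^{-1}$. By uniqueness of unit
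objects, its unit left module is isomorphic to $H_t$. Applying Lemma
\ref{lem1.1}(4) to both $H$ and $H^{\cop}$, we obtain
\[
E\bt M^{S^2}\cong M\otimes_H\Ext^n_{H^e}(H,H^e)\cong M^{S^{-2}}\bt E
\]
for all right modules $M$. Twisting by $S^2$ is a monoidal autoequivalence which
fixes $H$ and each $\one_j$ up to isomorphism. So it also fixes each $H_{ij}$.

Taking $M=\one_j$ gives $E\bt\one_j\cong\one_j\bt E$. Hence $E_{ij}=0$ for $i\ne j$,
and $E\bt\one_j=E_{jj}$. Taking $M=H_{ij}$ then gives
\[
E_{ii}\bt H_{ij}\cong H_{ij}\bt E_{jj}.
\]
If $H_{ij}\ne0$, Lemma \ref{lem1.3}(3) shows that $E_{ii}$ is zero (resp.\
finite-dimensional) if and only if $E_{jj}$ is. Lemma \ref{lem1.4} completes the
proof.

(2) Choose $j$ with $\one_j\bt(V^*)^S\neq0$. By Lemmas \ref{lem1.1}(2) and
\ref{lem1.3}(2), $E\bt\one_j$ embeds in a finite direct sum of copies of
$\Ext^n_H(V,H)$. Now use (1).
\end{proof}

The next lemma is the source of finite injective dimension.

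\begin{lemma}
\label{lem3.2}
Let $C$ be a right module with $\pd C\le d$. Suppose that $C$ has a nonzero
finite-dimensional submodule $W$ with $W=W\bt\one_j$. Then
$\Ext^i_{H^{\op}}(M\bt\one_j,H)=0$ for all $i>d$ and all right modules $M$.
\end{lemma}

\begin{proof}
The coevaluation $\one\to{}^*W\bt W$ is nonzero. It kills $\one_l$ for $l\neq j$,
because ${}^*W\bt W\bt\one_l=0$. So it embeds the simple module $\one_j$ in
$C'={}^*W\bt C$, and $\pd C'\le d$.

For a right module $X$, left multiplication on the first factor makes $H\bt X$ a
bimodule, and $M\bt X\cong M\otimes_H(H\bt X)$. Let $G(X)$ be the right module
$\Hom_{H^{\op}}(H\bt X,H)$. The functor $-\bt X$ is exact and preserves projectives,
so adjunction gives
\[
\Ext^i_{H^{\op}}(M\bt X,H)\cong\Ext^i_{H^{\op}}(M,G(X)).
\]
The injection $H\bt\one_j\to H\bt C'$ splits as a map of right modules, since its
cokernel $H\bt(C'/\one_j)$ is projective. Thus $G(C')\to G(\one_j)$ is surjective.
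Now $G(\one_j)$ is a summand of $G(\one)\cong H$, so it is projective and this
surjection splits. Therefore $\Ext^i_{H^{\op}}(M\bt\one_j,H)$ is a summand of
$\Ext^i_{H^{\op}}(M\bt C',H)$. The latter is zero for $i>d$ because
$\pd(M\bt C')\le d$.
\end{proof}

\begin{theorem}
\label{thm3.3}
Let $H$ be an indecomposable weak Hopf algebra such that $S$ is bijective and $H_t$
is of type $\FP$. Suppose that $E^i=0$ for $i<d$ and that $E^d$ has a nonzero
finite-dimensional submodule. Then $H$ is AS Gorenstein of injective dimension
$d$.
\end{theorem}

\begin{proof}
Let $P_\bullet\to H_t$ be a resolution by finitely generated projectives. Put
$P_i^\vee=\Hom_H(P_i,H)$, with $P_{-1}^\vee=0$, and let $C$ be the cokernel of
$P_{d-1}^\vee\to P_d^\vee$. Then $E^d\subseteq C$. Since $E^i=0$ for $i<d$, the
sequence
\[
0\to P_0^\vee\to P_1^\vee\to\dots\to P_d^\vee\to C\to0
\]
is exact, so $\pd C\le d$.

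Let $W\subseteq E^d$ be a nonzero finite-dimensional submodule. Replacing $W$ by a
summand, we may assume that $W=W\bt\one_j$ for some $j$. By Lemma \ref{lem3.2},
$\Ext^{d+1}_{H^{\op}}((C/W)\bt\one_j,H)=0$. Apply $\Ext_{H^{\op}}(-,H)$ to
$0\to W\to C\bt\one_j\to(C/W)\bt\one_j\to0$. Since $C\bt\one_j$ is a summand of $C$,
we see that the restriction map
\[
\rho\colon\Ext^d_{H^{\op}}(C,H)\to\Ext^d_{H^{\op}}(W,H)
\]
is surjective. If $d\ge1$, the resolution of $C$ identifies the source of $\rho$ with
the cokernel of $P_1\to P_0$, which is $H_t$. If $d=0$, the source is $P_0$, and
$\rho$ kills the image of $P_1$ because $W\subseteq\ker(P_0^\vee\to P_1^\vee)$. In both
cases $\Ext^d_{H^{\op}}(W,H)$ is a quotient of $H_t$, so it is finite-dimensional. By
\eqref{E3.0.1} and Proposition \ref{pro3.1}(2), $E^d$ is finite-dimensional.

By Proposition \ref{pro3.1}(1), $E^d\bt\one_l\ne0$ for every $l$. So Lemma
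\ref{lem3.2} applies to each of the submodules $E^d\bt\one_l$ of $C$. Summing over
$l$, we get $\Ext^i_{H^{\op}}(M,H)=0$ for all $i>d$ and all $M$. By \eqref{E3.0.1}
the same holds for left modules. As $E^d\neq0$, the injective dimension of $H$ is
$d$ on each side, and $E^i=0$ for all $i\ne d$. The conditions on
finite-dimensional modules in Definition \ref{def0.1}(1) now follow from Lemma
\ref{lem1.1}(2) and \eqref{E3.0.1}.
\end{proof}

In particular, most of the Van den Bergh condition is redundant in
\cite[Theorem 0.4(2)]{RWZ2}.

\begin{corollary}
\label{cor3.4}
For an indecomposable noetherian weak Hopf algebra $H$, the following are
equivalent.
\begin{enumerate}
\item $H$ is AS Gorenstein.
\item $H$ satisfies the Van den Bergh condition.
\item Some $\Ext^i_{H^e}(H,H^e)$ is nonzero, and the first such is finitely
generated as a right $H$-module.
\item Some $E^i$ is nonzero, and the first such has a nonzero finite-dimensional
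submodule.
\end{enumerate}
\end{corollary}

\begin{proof}
Lemma \ref{lem1.1}(5) gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is clear. By
Lemma \ref{lem1.1}(4) and \eqref{E1.1.1}, $\Ext^i_{H^e}(H,H^e)\cong E^i\otimes_{H_t}H$
as right modules. This is a direct sum of nonzero cyclic modules, one for each
simple $H_t$-summand of $E^i$. So (3)$\Rightarrow$(4). Finally,
(4)$\Rightarrow$(1) is Theorem \ref{thm3.3}.
\end{proof}

\begin{corollary}
\label{cor3.5}
Let $H$ be a noetherian weak Hopf algebra which is a direct sum of AS Gorenstein
algebras. Then each indecomposable weak Hopf summand $K$ of $H$ is AS Gorenstein.
\end{corollary}

\begin{proof}
The algebra $H$ has finite injective dimension on each side, and $\Ext^i_H(V,H)$ is
finite-dimensional whenever $V$ is. Both properties pass to $K$. The first implies
that $\RHom_K(-,K)$ is a duality on bounded complexes of finitely generated
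modules, so some $\Ext^i_K(K_t,K)$ is nonzero. The second then gives condition (4)
of Corollary \ref{cor3.4}.
\end{proof}

\section{Rigid dualizing complexes and change of rings}
\label{sec4}

To apply Corollary \ref{cor3.4}, it is enough to show that the $E^i$ are
finite-dimensional and not all zero. We do this with two properties that behave
well under finite homomorphisms. They are ungraded analogs of the two hypotheses
in Van den Bergh's existence theorem \cite[Theorem 6.3]{VdB}.

\begin{definition}
\label{def4.1}
Let $A$ be a noetherian algebra and let $X$ be a finitely generated left
$A$-module.
\begin{enumerate}
\item $X$ \emph{satisfies $\chi$} if $\Ext^i_A(V,X)$ is finite-dimensional for all
$i$ and all finite-dimensional left modules $V$.
\item We put $T^i_A(X)=\Ext^i_{A^e}(A,X\otimes A^*)$, where $A^*$ is the injective
right module $\Hom_\kk({}_AA,\kk)$.
\end{enumerate}
\end{definition}

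Condition $\chi$ is closed under extensions and direct summands, and the $T^i_A$
take short exact sequences to long exact sequences. Part (1) of the next lemma is
modeled on the graded case \cite[Section 8]{AZ}.

\begin{lemma}
\label{lem4.2}
Let $A\to B$ be a finite homomorphism of noetherian algebras, and let $X$ be a
finitely generated left $B$-module.
\begin{enumerate}
\item $X$ satisfies $\chi$ over $A$ if and only if it satisfies $\chi$ over $B$.
\item $T^i_A(X)\cong T^i_B(X)$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $V$ is a finite-dimensional $A$-module, then each $\Tor^A_q(B,V)$ is
finite-dimensional. The spectral sequence
\[
\Ext^p_B(\Tor_q^A(B,V),X)\Rightarrow\Ext_A^{p+q}(V,X)
\]
shows that $\chi$ over $B$ implies $\chi$ over $A$. Conversely, assume $\chi$ over
$A$. Suppose inductively that $\Ext^p_B(W,X)$ is finite-dimensional for all $p<n$
and all finite-dimensional $B$-modules $W$. In the spectral sequence, the
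differentials into position $(n,0)$ come from finite-dimensional spaces, and none
leave it. Hence $\Ext^n_B(B\otimes_AV,X)$ is finite-dimensional. Given $W$, the
sequence $0\to W'\to B\otimes_AW\to W\to0$ of finite-dimensional modules places
$\Ext^n_B(W,X)$ between $\Ext_B^{n-1}(W',X)$ and $\Ext^n_B(B\otimes_AW,X)$. This
completes the induction.

(2) Let $N=X\otimes A^*$, a $(B,A)$-bimodule. A projective $A^e$-resolution of $A$
splits as a complex of left modules, so $B\otimes_A-$ turns it into a projective
$B\otimes A^{\op}$-resolution of $B$. Together with adjunction along
$B\otimes A^{\op}\to B^e$, this gives
\[
\RHom_{A^e}(A,N)\cong\RHom_{B\otimes A^{\op}}(B,N)
\cong\RHom_{B^e}(B,\RHom_{A^{\op}}(B,N)).
\]
Since $B_A$ is of type $\FP$, we have
$\Ext^q_{A^{\op}}(B,N)\cong X\otimes\Ext^q_{A^{\op}}(B,A^*)$. This is the bimodule
$X\otimes B^*$ for $q=0$, and it is zero for $q>0$.
\end{proof}

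A \emph{dualizing complex} over a noetherian algebra $A$ is a bounded complex $R$ of
bimodules which has finite injective dimension and finitely generated cohomology
on each side, and for which the natural maps from $A$ to $\RHom_A(R,R)$ and
$\RHom_{A^{\op}}(R,R)$ are isomorphisms. The functors $D=\RHom_A(-,R)$ and
$D^\circ=\RHom_{A^{\op}}(-,R)$ are then inverse dualities on bounded complexes with
finitely generated cohomology \cite[Section 1]{YZ}. The complex $R$ is \emph{rigid}
if $R\cong\RHom_{A^e}(A,R\otimes R)$ in the derived category of bimodules
\cite[Section 8]{VdB}. Here $\RHom$ is formed with the outer bimodule structure of
$R\otimes R$, and the result carries the inner one.

\begin{lemma}
\label{lem4.3}
Let $A$ be a noetherian algebra which has a rigid dualizing complex $R$ and is of
type $\FP$ over $A^e$. There is an integer $n$ such that every finitely generated
left module $X$ satisfies $\chi$ and has $T^i_A(X)=0$ for $i>n$.
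\end{lemma}

\begin{proof}
Let $Y$ be a finitely generated right module. Represent $M=D^\circ Y$ and $N=DX$ by
bounded above complexes of finitely generated projectives. Then
\[
X\otimes Y\cong\Hom_{A^{\op}}(N,R)\otimes\Hom_A(M,R)
\cong\Hom_{A^e}(M\otimes N,R\otimes R),
\]
where the last $\Hom$ uses the inner structure. The inner and outer structures
commute, so rigidity gives
\begin{align*}
\RHom_{A^e}(A,X\otimes Y)
&\cong\RHom_{A^e}\bigl(M\otimes N,\RHom_{A^e}(A,R\otimes R)\bigr)\\
&\cong\RHom_{A^e}(M\otimes N,R)\cong\RHom_{A^{\op}}(N,DM).
\end{align*}
Thus $\Ext^i_{A^e}(A,X\otimes Y)\cong\Ext^i_{A^{\op}}(DX,Y)$, naturally in $Y$. Both
sides commute with direct limits in $Y$, so this holds for all right modules $Y$.

If $Y=\Hom_\kk(V,\kk)$ with $V$ finite-dimensional, then the left side is
$\Ext^i_{A^e}(A,\Hom_\kk(V,X))\cong\Ext^i_A(V,X)$, and the right side is
finite-dimensional. So $X$ satisfies $\chi$. Taking $Y=A^*$ gives
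$T^i_A(X)\cong\Hom_\kk(H^{-i}(DX),\kk)$. This vanishes for $i>n$ if $R$ has no
cohomology in degrees below $-n$.
\end{proof}

\begin{theorem}
\label{thm4.4}
For a noetherian weak Hopf algebra $H$, conditions {\rm(1)}, {\rm(2)}, and {\rm(3)}
of Theorem {\rm\ref{thm0.4}} are equivalent.
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2) Each summand $K$ satisfies the Van den Bergh condition, by Lemma
\ref{lem1.1}(5). If $U=\Ext^d_{K^e}(K,K^e)$ is the invertible bimodule in that
condition, then $U^{-1}[d]$ is a rigid dualizing complex over $K$; see
\cite[Proposition 8.4]{VdB} and \cite[Section 4]{BZ}. The direct sum of these
complexes is a rigid dualizing complex over $H$.

(2)$\Rightarrow$(3) Take $A=H$, which is of type $\FP$ over $H^e$ by Section
\ref{sec1}.

(3)$\Rightarrow$(1) Condition (3) passes to direct summands, so we may assume that
$H$ is indecomposable. There are finitely many minimal primes, and some product of
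them is zero. So every finitely generated left $H$-module has a finite filtration
whose factors are modules over the rings $H/P$ with $P$ minimal. Apply Lemma
\ref{lem4.3} to each $A$, and then Lemma \ref{lem4.2} to $A\to H/P$ and to
$H\to H/P$. We obtain an integer $n\geq 0$ such that every finitely generated left
$H$-module $X$ satisfies $\chi$ and has $T^i_H(X)=0$ for $i>n$. In particular every
$E^i$ is finite-dimensional.

Suppose that all the $E^i$ are zero. Since $H_t$ is of type $\FP$, the functors
$\Ext^i_H(H_t,-)$ then vanish on all projective modules. By Lemma
\ref{lem1.1}(1,3), $T^i_H(H)=0$ for all $i$. If $\Omega$ is an $(n+1)$st syzygy of
$H_t$ in a resolution by finitely generated free modules, dimension shifting gives
$T^0_H(H_t)\cong T_H^{n+1}(\Omega)=0$. On the other hand, $H_t$ is
finite-dimensional, so
\[
T^0_H(H_t)\cong\Hom_{H^e}(H,\Hom_\kk(H,H_t))\cong\Hom_H(H,H_t)\ne0 .
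\]
Hence some $E^i$ is nonzero, and $H$ is AS Gorenstein by Corollary \ref{cor3.4}.
\end{proof}

\begin{corollary}
\label{cor4.5}
Let $H$ and $K$ be noetherian weak Hopf algebras, and let $N$ be the prime radical
of $K$. Suppose that $H$ is a direct sum of AS Gorenstein algebras and that there is
a finite algebra homomorphism $H\to K/N$. Then $K$ is a finite direct sum of AS
Gorenstein weak Hopf algebras. This applies when $K$ is a quotient of $H$, when $K$
is a finite extension of $H$, and when $H$ and $K$ are isomorphic as algebras modulo
their prime radicals.
\end{corollary}

\begin{proof}
By Corollary \ref{cor3.5} and Theorem \ref{thm4.4}, $H$ has a rigid dualizing
complex. So $K$ satisfies condition (3) of Theorem \ref{thm0.4} with $A=H$.
\end{proof}

\section{Fully bounded weak Hopf algebras are sums of AS Gorenstein ones}
\label{sec5}

Let $A$ be a prime noetherian algebra with Goldie quotient ring $Q$. It is
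\emph{bounded} if every essential left or right ideal contains a nonzero ideal. In
that case finitely generated torsion modules are unfaithful. An ideal $J$ is
\emph{invertible} if $JJ^{-1}=J^{-1}J=A$ for some subbimodule $J^{-1}$ of $Q$; for
example, a nonzero normal element generates an invertible ideal. A noetherian
algebra is \emph{fully bounded} if all its prime factors are bounded. The following
hypothesis therefore covers both cases of Theorem \ref{thm0.5}.

\begin{hypothesis}
\label{hyp5.1}
The algebra $A$ is noetherian, and each infinite-dimensional prime factor $B$ of $A$
satisfies one of the following conditions:
\begin{enumerate}
\item[(i)] $B$ is bounded;
\item[(ii)] every maximal ideal of finite codimension in $B$ contains an invertible
ideal.
\end{enumerate}
\end{hypothesis}

The hypothesis passes to factor rings, so we can argue by noetherian induction.
Inductions of this kind appear in \cite[Section 8]{AZ} for graded algebras and in
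\cite{SZ,WZ} for PI algebras, and Lemma \ref{lem5.3} uses the method of
Jategaonkar's Main Lemma \cite{Ja}. Two remarks will be used repeatedly. If $A$ is
not prime, then every module is an extension of two unfaithful modules. If $A$ is
prime and infinite-dimensional, then finite-dimensional modules are unfaithful,
and hence torsion.

\begin{lemma}
\label{lem5.2}
Under Hypothesis {\rm\ref{hyp5.1}}, every finitely generated left $A$-module $M$
satisfies $\chi$.
\end{lemma}

\begin{proof}
We may assume the result for all proper factor rings. By Lemma \ref{lem4.2}(1), it
then holds for unfaithful $M$. So we may assume that $A$ is prime, and clearly also
that it is infinite-dimensional. It suffices to treat $\Ext^i_A(V,M)$ for $V$ simple
and finite-dimensional.

In case (i), the finitely generated right module $X=\Ext^i_A(V,A)$ is torsion,
because
\[
X\otimes_AQ\cong\Ext^i_A(V,Q)\cong\Ext^i_Q(Q\otimes_AV,Q)=0 .
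\]
So $X$ is unfaithful, and $Xc=0$ for a regular element $c$. The sequence
$0\to A\xrightarrow{\cdot c}A\to A/Ac\to0$ shows that $X$ is a quotient of
$\Ext^{i-1}_A(V,A/Ac)$. This is finite-dimensional since $A/Ac$ is unfaithful. Thus
the module $A$ satisfies $\chi$. For general $M$, some $Q\otimes_AM^r$ with $r\geq1$ is
free over $Q$. Then $M^r$ has a free submodule with torsion quotient, so $M$
satisfies $\chi$.

In case (ii), choose an invertible ideal $J$ with $JV=0$. As $J$ is projective,
$\Ext^q_A(A/J,M)=0$ for $q>1$. For $q=0,1$ these groups are the kernel and cokernel
of $M\to\Hom_A(J,M)\cong J^{-1}\otimes_AM$, so they are finitely generated left
$A/J$-modules. The result follows from the inductive hypothesis and the spectral
sequence $\Ext^p_{A/J}(V,\Ext^q_A(A/J,M))\Rightarrow\Ext_A^{p+q}(V,M)$.
\end{proof}

A module is \emph{locally finite} if it is the union of its finite-dimensional
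submodules. Over a noetherian algebra, such modules are closed under subquotients
and extensions.

\begin{lemma}
\label{lem5.3}
Under Hypothesis {\rm\ref{hyp5.1}}, the injective hull of a finite-dimensional
right $A$-module is locally finite.
\end{lemma}

\begin{proof}
Otherwise some finitely generated infinite-dimensional right module $M$ has a
finite-dimensional essential submodule. Choose such an $M$ with maximal
annihilator, and replace $A$ by $A/\ann M$. Then every infinite-dimensional
submodule of $M$ is faithful. Let $V$ be the largest finite-dimensional submodule
of $M$. Replacing $M$ by a submodule that properly contains $V$, we may assume that
$P=\ann(M/V)$ is prime.

Since $MP\subseteq V$, we have $P\ann(V)=0$. So $P$ is a finitely generated right
$A/\ann(V)$-module, and it is finite-dimensional. Its left annihilator $L$ is then
an ideal of finite codimension. Hence $ML$ is infinite-dimensional, and so
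faithful. As $MLP=0$, we get $P=0$. Thus $A$ is prime and infinite-dimensional, and
$M$ is torsion because it is an essential extension of $V$. In case (i) this
contradicts the faithfulness of $M$.

In case (ii), $V$ is killed by a product of maximal ideals of finite codimension,
and so by an invertible ideal $J$. Choose $n$ such that $J^n$ and $J^{n+1}$ kill the
same elements of $M$. Since $-\otimes_AJ^n$ is an autoequivalence, the preimage of
$V$ under $M\otimes_AJ^n\to M$ is $M'\otimes_AJ^n$ for a submodule $M'$ of $M$. Then
$M'J^{n+1}=0$, so $V\cap MJ^n=M'J^n=0$. As $V$ is essential, $MJ^n=0$, which is again
a contradiction.
\end{proof}

\begin{proposition}
\label{pro5.4}
Assume Hypothesis {\rm\ref{hyp5.1}}, and suppose that $A$ has a nonzero
finite-dimensional module. Then $\Ext^i_A(V,A)\ne0$ for some $i$ and some
finite-dimensional left module $V$.
\end{proposition}

\begin{proof}
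Let $Y$ be a bounded above complex of right modules with locally finite
cohomology. We claim that if $Y\otimes^L_AV=0$ for all finite-dimensional left
modules $V$, then $Y$ is acyclic.

We may assume the claim for every proper factor ring $B$. If $W$ is a
finite-dimensional right $A$-module, then each $\Tor^A_q(W,B)$ is
finite-dimensional. Hence $Y\otimes_A^LB$ has locally finite cohomology. It
satisfies the hypothesis of the claim over $B$, so it is acyclic. Therefore
$Y\otimes^L_AM=0$ for every unfaithful left module $M$. This proves the claim if $A$
is not prime. The claim is trivial if $A$ is finite-dimensional, so let $A$ be prime
and infinite-dimensional.

In case (i), $Q/A$ is a directed union of unfaithful left modules, so
$Y\otimes_A^L(Q/A)=0$. Also $Y\otimes_A^LQ=0$, because $Q$ is flat and the cohomology
of $Y$ is torsion. So $Y$ is acyclic. In case (ii), suppose that some cohomology
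module $Z$ of $Y$ is nonzero. It has a finite-dimensional simple submodule $W$, and
$WJ=0$ for an invertible ideal $J$. Since $J$ is flat and $Y\otimes_A^LA/J=0$, the map
$Z\otimes_AJ\to Z$ is bijective. But it kills the nonzero submodule $W\otimes_AJ$.
This contradiction proves the claim.

Now let $I$ be the injective hull of a nonzero finite-dimensional right module. By
Lemma \ref{lem5.3} and the claim, $\Tor_i^A(I,V)\neq0$ for some $i$ and some
finite-dimensional $V$. Resolving $V$ by finitely generated projectives and using
that $I$ is injective, we have
$\Tor_i^A(I,V)\cong\Hom_{A^{\op}}(\Ext^i_A(V,A),I)$. So $\Ext^i_A(V,A)\ne0$.
\end{proof}

\begin{theorem}
\label{thm5.5}
A weak Hopf algebra satisfying Hypothesis {\rm\ref{hyp5.1}} is a finite direct sum
of AS Gorenstein weak Hopf algebras, each of which satisfies the Van den Bergh
condition.
\end{theorem}

\begin{proof}
The hypothesis passes to direct summands, so we may assume that the weak Hopf
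algebra is indecomposable. Every $E^i$ is finite-dimensional by Lemma
\ref{lem5.2}. Some $E^i$ is nonzero by Proposition \ref{pro5.4} and Lemma
\ref{lem1.1}(2). Now apply Corollary \ref{cor3.4}.
\end{proof}

By Corollaries \ref{cor3.4} and \ref{cor3.5}, the AS Gorenstein form of the
Brown--Goodearl conjecture for weak Hopf algebras is equivalent to a positive
answer to the following question.

\begin{question}
\label{que5.6}
Let $H$ be an indecomposable noetherian weak Hopf algebra. Is some
$\Ext^i_H(H_t,H)$ nonzero, and does the first nonzero one contain a nonzero
finite-dimensional submodule?
\end{question}

It remains to prove the theorem on PI algebras. We use the terms Auslander
Gorenstein, Cohen--Macaulay, and homogeneous as in \cite{RWZ1}; the last two refer
to GK dimension.

\begin{proof}[Proof of Theorem \ref{thm0.6}]
A PI algebra has no free subalgebra of rank two, so (1) follows from Theorems
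\ref{thm2.3} and \ref{thm2.4}. A noetherian PI algebra is fully bounded
\cite[13.6.6]{MR}, so Theorem \ref{thm5.5} gives (2).

Let $K$ be one of the summands, of injective dimension $d$. It satisfies the Van den
Bergh condition by Lemma \ref{lem1.1}(5). As $K$ is affine PI, every simple left or
right module $V$ is finite-dimensional \cite[13.10.3]{MR}. Since $\RHom(V,K)\neq0$ by
duality, the AS Gorenstein condition gives $\Ext^d(V,K)\ne0$. By
\cite[Theorem 3.10]{SZ}, a noetherian PI ring of injective dimension $d$ with this
property is Auslander Gorenstein and satisfies
\[
j(M)+\operatorname{Kdim}M=\operatorname{Kdim}K
\]
for all nonzero finitely generated modules $M$. Here $j(M)$ is the least $i$ with
$\Ext^i(M,K)\ne0$. Krull and GK dimensions agree for affine noetherian PI algebras
\cite[Corollary 10.16]{KL}. They also agree for $M$, since $K$ is fully bounded and
so $K/\ann M$ embeds in a finite direct sum of copies of $M$. Thus $K$ is
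Cohen--Macaulay. Taking $M$ simple shows that $K$ has GK dimension $d$. A nonzero
one-sided ideal has $j=0$, and hence GK dimension $d$, so $K$ is homogeneous.
\end{proof}

\end{document}
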